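# Decidability in the Galois theory of number fields

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This note gives an algorithm which decides every first-order statement about the Galois extensions of odd degree of $\mathbb Q$. The same method shows that the Hilbert symbol of any number field has a decidable theory.

The language is that of Cherlin, van den Dries and Macintyre [CDM]. The *inverse system* $S(\Gamma)$ of a profinite group $\Gamma$ has one sort for each $n\ge1$. This sort consists of the cosets $gN$, where $N$ is open and normal of index at most $n$. The relations are $N\subset M$, the inclusion $gN\subset hM$, and the multiplication in each $\Gamma/N$. Three remarks describe the situation for Galois groups.

1) A sentence may quantify, with any number of alternations, over Galois extensions of bounded degree and their automorphisms. For instance: "for every $G$-extension which lies in no $E$-extension, there is an $H$-extension such that the compositum lies in an $E'$-extension".

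2) For the absolute Galois group $G_{\mathbb Q}$, a decision procedure would in particular decide which finite groups are Galois groups over $\mathbb Q$. It cannot be inherited from the field $\mathbb Q$, which is undecidable [R]. Inverse systems in general can encode arbitrary graphs [CDM].

3) If $\Gamma$ has the embedding property, the theory of $S(\Gamma)$ is determined by the list of finite quotients of $\Gamma$, see [Ch]. Over $\mathbb Q$ this property fails already for $3$-groups. The Heisenberg group of order $27$ is a Galois group, but the compositum of the cyclic cubic fields of conductors $7$ and $13$ lies in no such extension, because of a local obstruction at $13$.

Let $k$ be a number field. Call a set $\pi$ of primes *admissible* for $k$ if, for every $p\in\pi$, the degree $[k(\mu_p):k]$ has a prime factor outside $\pi$. Then $2\notin\pi$. The set of all $p$ with $[k(\mu_p):k]$ even is admissible. It contains almost all primes, and all odd primes if $k$ has a real place. The set $\{p\}$ is admissible whenever $\mu_p\not\subset k$. We write $\Gamma_k^\pi$ for the maximal pro-$\pi$ quotient of $G_k$.

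**Theorem A** (Odd variant). *Let $\pi$ be admissible for the number field $k$.*

1. *If $\pi$ is recursive, then $S(\Gamma^\pi_k)$ has a decidable theory. In particular, this holds for the Galois group of the compositum of all Galois extensions of odd degree of $\mathbb Q$.*
2. *Let $l$ be a number field with $k\otimes\mathbb Q_p\cong l\otimes\mathbb Q_p$ for all $p\in\pi$. Suppose that $G_k$ and $G_l$ have the same image in $\mathrm{Aut}(\mu_e)$ for every $\pi$-number $e$. Then $S(\Gamma_k^\pi)$ and $S(\Gamma_l^\pi)$ are elementarily equivalent.*

Let $\mathcal H(k)$ be the structure formed by the groups $V=k^\times/k^{\times2}$ and $B=\mathrm{Br}(k)[2]$, the element $-1\in V$, and the quaternion symbol $V\times V\to B$.

**Theorem B** (Quadratic variant). *Let $k$ be any number field.*

1. *$\mathcal H(k)$ has a decidable theory.*
2. *The Witt ring $W(k)$ has a decidable theory if and only if $k$ is totally imaginary.*

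The closest earlier result to Theorem A is Neukirch's theorem [N]. It gives a local-global principle for a single embedding problem over a given extension. To my knowledge, sentences with alternating quantifiers have not been treated before. For Theorem B, the closest work is the classification of Witt rings of global fields up to isomorphism, by Perlis, Szymiczek, Conner and Litherland [PSCL] and by Carpenter [Ca].

The arithmetic in Section 2 follows Neukirch's method. We give full proofs, since we need control at all places. The logical argument rests on one observation: at a place which splits in a suitable cyclotomic field, a ramified cyclic extension cannot be told apart from an unramified one. For quadratic extensions this is the phenomenon of "wild" places in [PSCL]. It lets us replace a Galois extension by a vector which counts places, and so reduce to Presburger arithmetic in the manner of Feferman and Vaught [FV].

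We do not settle the **open question** of whether the whole of $S(G_{\mathbb Q})$ is decidable. Nor do we treat general solvable extensions of even degree.

## 2. Lifting with control at every place

### A) Notation and standard facts

Fix $k$, an admissible set $\pi$, and a $\pi$-number $e$. In the odd case, "place" means finite place, and $q_v$ is the norm of $v$. An *$e$-group* is a finite group of exponent dividing $e$. It has odd order, so it is solvable by the Feit–Thompson theorem.

We use the following, see [NSW], Chapters VII and VIII.

**Fact 2.1.** *Let $p$ be an odd prime, $A$ a finite $\mathbb F_p[G_k]$-module, and $A'=\mathrm{Hom}(A,\mu_p)$.*

1. *Let $D$ be a decomposition group at $v\nmid e$. Let $\sigma,\tau\in D$ lift the Frobenius and a generator of tame inertia. For every $e$-group $H$, evaluation at $(\sigma,\tau)$ identifies $\mathrm{Hom}(D,H)$ with $\{(s,t)\in H^2: sts^{-1}=t^{q_v}\}$.*
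2. *If $H^1(G_k,A')$ has no non-zero class which is locally trivial everywhere, then neither has $H^2(G_k,A)$.*
3. *Let $T$ be a finite set of places containing those above $p$ and those where $A$ ramifies. Let $W\subset H^1(G_k,A')$ be the finite group of classes unramified outside $T$. Let $Q$ be a finite set of places disjoint from $T$. Suppose that classes $x_v\in H^1(D_v,A)$ satisfy*
$$\sum_{v\in T\cup Q}\langle x_v,\xi_v\rangle=0\qquad\text{for all }\xi\in W,$$
*where $\langle\,,\rangle$ is the local duality pairing. Then there is $z\in H^1(G_k,A)$, unramified outside $T\cup Q$, with $z_v=x_v$ on $T$ and $z_v-x_v$ unramified on $Q$.*

Assertion (3) combines the Poitou–Tate sequence with the fact that, at places of $Q$, the unramified classes for $A$ and $A'$ are exact annihilators of each other.

Let $v\nmid e$. We call a homomorphism from $D_v$ to an $e$-group *ordinary* if it is unramified, or if $q_v\equiv1 \pmod e$ and its image is cyclic. An ordinary homomorphism has an ordinary lift along every surjection of $e$-groups. Indeed, its pair $(s,t)$ has the form $(u^a,u^b)$, with $b=0$ in the unramified case, and it suffices to lift $u$.

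### B) Cohomology classes with cyclic ramification

The pigeonhole argument below is taken from [N], and a similar device appears in [KLR].

**Key Lemma 2.2.** *Let $L|k$ be a finite Galois $\pi$-extension, $p\mid e$ a prime, and $A$ a finite $\mathbb F_p[\mathrm{Gal}(L|k)]$-module. Put $\Omega=L(\mu_e)$. Let $S$ be a finite set of places containing the divisors of $e$ and the places ramified in $L$. Let $y_v\in H^1(D_v,A)$ be given for $v\in S$.*

*Then there is $z\in H^1(G_k,A)$ with $z_v=y_v$ on $S$ and with the following property. Every $v\notin S$ at which $z$ ramifies splits completely in $\Omega$, and $z(D_v)$ is cyclic.*

*Proof.* We have $\mathrm{Gal}(\Omega|k)\subset\mathrm{Gal}(L|k)\times(\mathbb Z/e)^\times$. By admissibility, this group contains an element $c$ of order prime to $\pi$ which moves $\mu_p$. This element is trivial on $L$, hence central. It acts trivially on $A$, and by a scalar $\neq1$ on $A'$. A central element acts trivially on cohomology, so $H^1(\mathrm{Gal}(\Omega|k),A')=0$. Thus
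$$H^1(G_k,A')\to\mathrm{Hom}(G_\Omega,A')\quad\text{is injective.}\tag{$*$}$$

Fix a basis $a_1,\dots,a_d$ of $A$ and an identification $\mu_p=\frac1p\mathbb Z/\mathbb Z$. Let $\mathfrak q$ be a place of $\bar k$ above a place outside $S$ which splits completely in $\Omega$. By local duality, a ramified character $\kappa_{\mathfrak q}:D_{\mathfrak q}\to\mathbb F_p$ can be scaled so that
$$\langle\kappa_{\mathfrak q}\otimes a,\xi\rangle=\xi(\mathrm{Frob}_{\mathfrak q})(a)$$
for all $a\in A$ and all unramified $\xi$. Choose a Frobenius lift $\sigma_{\mathfrak q}\in\ker\kappa_{\mathfrak q}$.

*Claim.* There are classes $z_1,z_2,\dots\in H^1(G_k,A)$ and sets $Q_j=\{\mathfrak q_{j1},\dots,\mathfrak q_{jd}\}$ of such places, lying above pairwise distinct places of $k$, with the following properties. We put $b_{jr}=z_j(\sigma_{jr})$.

- (i) $z_j$ equals $y_v/2$ on $S$ and is unramified outside $S\cup Q_j$.
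- (ii) $z_j-\kappa_{jr}\otimes a_r$ is unramified at $\mathfrak q_{jr}$.
- (iii) For $i<j$ one has $z_i(\sigma_{jr})=z_j(\sigma_{ir})=-b_{ir}$.

Suppose that $z_1,\dots,z_{j-1}$ have been found. Put $T=S\cup Q_1\cup\dots\cup Q_{j-1}$. Let $x_v=y_v/2$ on $S$. At $\mathfrak q_{ir}$, let $x_v$ be the unramified homomorphism with value $-b_{ir}$ on Frobenius. Let $W$ be as in Fact 2.1(3), and put $\lambda(\xi)=\sum_{v\in T}\langle x_v,\xi_v\rangle$ for $\xi\in W$.

Evaluation of classes gives $G_k$-equivariant homomorphisms
$$\Xi:G_\Omega\to\mathrm{Hom}(W,A'),\qquad \Psi=(z_1,\dots,z_{j-1}):G_\Omega\to A^{j-1}.$$
The map $\Psi$ is onto, because inertia at $\mathfrak q_{ir}$ maps onto the line spanned by $a_r$ in the $i$-th factor. By $(*)$, the homomorphism
$$G_\Omega^d\to W^\vee,\qquad (g_r)_r\mapsto\Big(\xi\mapsto\sum_r\xi(g_r)(a_r)\Big)$$
is onto as well. Since $c$ acts on the targets of $\Xi$ and $\Psi$ by different scalars, the image of $(\Xi,\Psi)$ is the product of the two images. Hence there are $g_1,\dots,g_d\in G_\Omega$ with
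$$\sum_r\xi(g_r)(a_r)=-\lambda(\xi)\quad(\xi\in W),\qquad z_i(g_r)=-b_{ir}\quad(i<j).$$

The kernel of $(\Xi,\Psi)$ is open and normal in $G_k$. By Chebotarev's theorem we can choose $\mathfrak q_{jr}$, above distinct places outside $T$, with Frobenius equal to $g_r$ modulo this kernel. Apply Fact 2.1(3) with the class $\kappa_{jr}\otimes a_r$ at $\mathfrak q_{jr}$. It yields $z_j$, and the Claim follows.

Since $A^d$ is finite, there are $i<j$ with $b_{ir}=b_{jr}$ for all $r$. Put $z=z_i+z_j$. This class equals $y_v$ on $S$ and is unramified outside $S\cup Q_i\cup Q_j$. By (iii) it vanishes on every $\sigma_{ir}$ and $\sigma_{jr}$. By (ii), its restriction at each of these places is therefore $\kappa_{\mathfrak q}\otimes a_r$, which has cyclic image. ∎

### C) Embedding problems

**Theorem 2.3.** *Let $f:E\to G$ be a surjection of $e$-groups and $\rho:G_k\to G$ a surjection. Let $S$ be a finite set of places containing the divisors of $e$, outside which $\rho$ is ordinary. For $v\in S$, let $\psi_v:D_v\to E$ lift $\rho|_{D_v}$.*

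*Then $\rho$ has a surjective lift $\psi:G_k\to E$ which is ordinary outside $S$, and such that $\psi|_{D_v}$ is conjugate to $\psi_v$ under $\ker f$ for all $v\in S$.*

*Proof.* We may enlarge $S$, provided that we prescribe ordinary lifts at the added places. For each $h\in\ker f$, add a place with $\rho(D_v)=1$, and prescribe the unramified lift sending Frobenius to $h$. For any resulting $\psi$, the group $\mathrm{im}\,\psi\cap\ker f$ meets every conjugacy class of $\ker f$, so it equals $\ker f$. We may therefore drop surjectivity, both for $\psi$ and for $\rho$.

We argue by induction on $|\ker f|$. Let $A\subset\ker f$ be a minimal normal subgroup of $E$. It is an elementary abelian $p$-group with $p\mid e$. First lift to $E/A$, and conjugate the $\psi_v$ accordingly. This reduces us to the case $\ker f=A$.

The obstruction to lifting $\rho$ lies in $H^2(G_k,A)$. It vanishes at the places of $S$ by hypothesis, and elsewhere because $\rho$ is ordinary. A locally trivial class in $H^1(G_k,A')$ is zero, by $(*)$ and Chebotarev's theorem. So Fact 2.1(2) gives a lift $\psi_0$.

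Let $L$ be the fixed field of $\ker\psi_0$, and enlarge $S$ to contain the places ramified in $L$. Write $\psi_v=y_v\psi_0$ with cocycles $y_v$. Take a cocycle $z$ as in the Key Lemma and put $\psi=z\psi_0$. Then $\psi$ is as required on $S$. If $\psi$ ramifies at $v\notin S$, then so does $z$, and $v$ splits completely in $L(\mu_e)$. Thus $q_v\equiv1\pmod e$, and $\psi(D_v)=z(D_v)$ is cyclic. ∎

### D) The quadratic case

Here infinite places are included. The dyadic and infinite places are called *special*. Put $V_v=k_v^\times/k_v^{\times2}$, and write the Hilbert symbol $(\,,)_v$ with values in $\mathbb F_2$.

**Lemma 2.4.** *Let $U\subset V$ be a finite subgroup containing $-1$. Let $S$ be a finite set of places containing the special ones, such that the image of $U$ in $V_v$ has order at most $2$ for $v\notin S$. Suppose that classes $x_v\in V_v$ satisfy*
$$\sum_{v\in S}(u,x_v)_v=0\qquad\text{for all }u\in U.$$
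*Then there is $a\in V\setminus U$ with $a_v=x_v$ on $S$, such that the image of $\langle U,a\rangle$ in $V_v$ has order at most $2$ for $v\notin S$.*

*Proof.* Add to $S$ the remaining places at which some element of $U$ has odd valuation, with $x_v=1$. Add one more place at which $U$ is trivial, with $x_v$ the class of a non-square unit. This last condition forces $a\notin U$. The hypothesis is preserved, and the conclusion will hold at the added places.

By Dirichlet's theorem for ray classes, there is $a\in k^\times$ with the classes $x_v$ on $S$ which is a unit outside $S$, except at one place $\mathfrak q$ where it has valuation $1$. Hilbert reciprocity gives $(u,a)_{\mathfrak q}=0$ for all $u\in U$. So $U$ is trivial at $\mathfrak q$. At all other places outside $S$, the group $\langle U,a\rangle$ consists of classes of units. ∎

## 3. Counting places

### A) The odd case

Fix $n\geq1$, and let $e$ be the $\pi$-part of $n!$. Every quotient of $\Gamma_k^\pi$ of order at most $n$ is an $e$-group. Let $\chi:G_k\to(\mathbb Z/e)^\times$ be the cyclotomic character, and let $Z=Z_\pi\times Z_{\pi'}$ be its image. The exponent of $(\mathbb Z/e)^\times$ divides $n!$, so $Z_\pi$ is an $e$-group.

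A *marked group* is an $e$-group $G$ with a surjection $\varepsilon:G\to Z_\pi$. A *realization* of $G$ is a surjection $\rho:G_k\to G$ with $\varepsilon\rho=\chi_\pi$. Since $G$ and $Z_{\pi'}$ have coprime orders, the image of $(\rho,\chi)$ is then
$$\{(s,z)\in G\times Z:\ \varepsilon(s)=z_\pi\}.$$

A *type* for $G$ is a triple $(z,s,t)\in Z\times G\times G$ with $sts^{-1}=t^z$. It is called *ordinary* in either of two cases:

- (a) $t=1$ and $\varepsilon(s)=z_\pi$;
- (b) $z=1$, $\varepsilon(s)=\varepsilon(t)=1$, and $\langle s,t\rangle$ is cyclic.

A *frame* at $v\nmid e$ is a decomposition group at $v$, together with any pair $(\sigma,\tau)$ of its elements for which the conclusion of Fact 2.1(1) holds. We do not require $\tau$ to lie in the inertia group. The pairs described in Fact 2.1(1) are the *standard* frames. The type of $\rho$ at a framed place is $(q_v\bmod e,\rho\sigma,\rho\tau)$.

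**Fact 3.1.** *Let $\rho$ be a realization of $G$.*

1. *If $\rho$ is ordinary at $v$, its type in a standard frame is ordinary.*
2. *Every ordinary type occurs, in suitable frames, at infinitely many places.*

*Proof.* Assertion (1) holds because $\chi(\sigma)=q_v$ and $\chi(\tau)=1$ for a standard frame. In (2), case (a) is Chebotarev's theorem.

In case (b), let $u$ generate $\langle s,t\rangle$. Write $s=u^a$ and $t=u^b$ with coprime integers $a,b$, and choose $c,d$ with $ad-bc=1$. By case (a), infinitely many places have type $(1,u,1)$ in a standard frame $(\sigma,\tau)$. At these places, homomorphisms to $e$-groups correspond to commuting pairs. Hence $(\sigma^a\tau^c,\sigma^b\tau^d)$ is again a frame, and in it the type is $(1,s,t)$. ∎

A *chart* for $\rho$ consists of:

- an identification $\iota_v$ of $G_{k_v}$ with a decomposition group, for each $v\mid e$;
- a finite set of framed places prime to $e$, such that $\rho$ is ordinary at all other places prime to $e$.

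The *record* of the chart is $(\omega,m)$. Here $\omega=(\rho\iota_v)_{v\mid e}$, and $m$ is the vector which counts the framed places of each type.

Let $f:E\to G$ be a surjection of marked groups, compatible with the markings. Let $\omega'\in\prod_{v\mid e}\mathrm{Hom}(G_{k_v},E)$, and let $m'$ be a vector of natural numbers indexed by the types for $E$. Let $f_*m'$ be obtained by summing over the fibres of the induced map on types. We say that $(\omega',m')$ *lies over* $(\omega,m)$ if $f\omega'=\omega$ and if $f_*m'-m$ is non-negative and supported on ordinary types.

**Proposition 3.2.** *Let $\rho$ be a realization of $G$, with a chart of record $(\omega,m)$.*

1. *Every realization of $E$ which lifts $\rho$ has a chart whose record lies over $(\omega,m)$.*
2. *Every $(\omega',m')$ lying over $(\omega,m)$ is the record of a chart for some realization of $E$ which lifts $\rho$.*

*Proof.* To (1): Add to the chart, with standard frames, the remaining places prime to $e$ at which the lift ramifies. Then use Fact 3.1(1).

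To (2): By Fact 3.1(2), we can enlarge the chart so that its counting vector becomes $f_*m'$. Assign to each framed place a type for $E$ above its type for $G$, in such a way that the counts are $m'$. By the definition of a frame, these types define local lifts of $\rho$. At the divisors of $e$ use $\omega'$.

Theorem 2.3 gives a surjective lift $\psi$, ordinary elsewhere, which has these restrictions up to conjugation. Since $\psi$ is surjective, we can conjugate each frame and each $\iota_v$ in $G_k$ to obtain the record $(\omega',m')$ exactly. ∎

### B) The quadratic case

A *configuration* consists of a finite $\mathbb F_2$-space $U$, an element $u_0\in U$, and an integer $s\ge0$. A realization is an embedding $U\subset V$ with $u_0=-1$, together with a tuple $\beta\in B^s$.

At a non-special place, $(V_v,(\,,)_v,-1)$ is isomorphic to one of two fixed structures $M_1,M_3$ of order $4$, according to $q_v\bmod 4$. The structure $M_1$ is a symplectic plane in which $-1$ is trivial. In $M_3$, the element $-1$ is the non-trivial class of units. A *frame* is a choice of such an isomorphism.

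A *type* is a triple $(i,h,b)$, where $h:U\to M_i$ is linear with $h(u_0)=-1$, and $b\in\mathbb F_2^s$. At a framed place, $b$ lists the local invariants of $\beta$. The type is *ordinary* if $b=0$ and $|h(U)|\le2$. This does not depend on the frame. We note two properties.

- At a place of ordinary type, the Hilbert symbol vanishes on $U\times U$.
- Every ordinary type occurs at infinitely many framed places. This follows from Chebotarev's theorem for $k(\sqrt U)$, since $\mathrm{Aut}(M_1)$ is transitive on the non-trivial elements.

A *chart* is a finite set of framed non-special places, containing all those of non-ordinary type. Its *record* is $(\omega,m)$, where $\omega$ lists the localizations of $U$ and $\beta$ at the special places, and $m$ counts the types.

A configuration can be extended by a new class $\beta_{s+1}$, or by a new basis vector $a$. We define "lies over" as before, using restriction of types, and add one *reciprocity condition*. Sum the local invariants of $\beta_{s+1}$ over the special places and over the types, with multiplicities $m'$. This sum must be zero in $\mathbb F_2$. For a new vector $a$, the same is required of the symbol $(u,a)$ for every $u\in U$.

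**Proposition 3.3.** *Both assertions of Proposition 3.2 hold for these two kinds of extension.*

*Proof.* To (1): Add to the chart the finitely many places at which the extended type is not ordinary. The classes in question vanish outside the new chart and the special places. The reciprocity law then gives the additional condition.

To (2): Enlarge the chart and distribute the types as before. A class $\beta_{s+1}$ with the prescribed invariants, and zero elsewhere, exists by the Albert–Brauer–Hasse–Noether theorem. A vector $a$ is provided by Lemma 2.4. ∎

In both cases, "lies over" is a system of linear equations, inequalities and congruences in $m,m'$, once $\omega,\omega'$ are fixed.

## 4. Proof of Theorem A and Theorem B

### A) Proof of Theorem A

Put $\Gamma=\Gamma_k^\pi$. Given a sentence, choose $n$ bounding the sorts of its variables, and use the notation of Section 3A. A realization $\rho$ of $G$ factors through $\Gamma$. Taking preimages embeds $S(G)$ in $S(\Gamma)$.

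*Claim.* Let $\varphi(x)$ be a formula whose variables have sorts at most $n$. Let $G$ be a marked group, $a$ a tuple in $S(G)$, and $\omega\in\prod_{v\mid e}\mathrm{Hom}(G_{k_v},G)$. There is a Presburger formula $\theta(m)$ such that, for every realization $\rho$ with a chart of record $(\omega,m)$,
$$S(\Gamma)\models\varphi(\rho^{-1}a)\iff(\mathbb N,+)\models\theta(m).$$

We argue by induction on $\varphi$. An atomic formula is evaluated in $S(G)$, and Boolean connectives carry over to $\theta$.

Let $\varphi=\exists y\,\varphi'(x,y)$. If a coset of $N$ is a witness, then it comes from the marked group $E=\Gamma/(N\cap\ker\rho)$, which has order at most $n|G|$. Thus $\varphi(\rho^{-1}a)$ holds if and only if there are

- a surjection of marked groups $f:E\to G$ with $|E|\le n|G|$,
- an element $b\in S(E)$ of the sort of $y$,
- a realization $\psi$ of $E$ lifting $\rho$,

such that $\varphi'(\rho^{-1}a,\psi^{-1}b)$ holds.

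Up to isomorphism there are finitely many $(E,f,b)$. For each of them there are finitely many $\omega'$, since a $p$-adic field has finitely many extensions of each degree. Let $\theta'$ be the formula given by induction for $\varphi'$, $E$, the tuple $(f^{-1}a,b)$, and $\omega'$. By the two parts of Proposition 3.2, we can take
$$\theta(m)=\bigvee_{E,f,b,\omega'}\exists m'\ \Big((\omega',m')\text{ lies over }(\omega,m)\ \wedge\ \theta'(m')\Big).$$
This proves the Claim.

Apply it to the given sentence, with $G=Z_\pi$ and $\rho=\chi_\pi$. This realization is unramified outside $e$, so it has a chart with $m=0$. The sentence is thus equivalent to a sentence $\theta(0)$ of Presburger arithmetic.

If the sentence has $r$ quantifiers, all groups in the construction have order at most $C=|Z|\,n^r$. Hence $\theta(0)$ is computed from the following finite data:

- the subgroup $Z\subset(\mathbb Z/e)^\times$;
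- for each $v\mid e$, the Galois group of the compositum of all extensions of $k_v$ of degree at most $C$, with its action on $\mu_e$.

If $\pi$ is recursive, these data are computable. Indeed, the extensions of bounded degree of a $p$-adic field can be listed, and polynomials over them can be factored, see [PR]. Since Presburger arithmetic is decidable, assertion (1) follows.

Under the hypotheses of (2), the set $\pi$ is also admissible for $l$, and the above data for $k$ and $l$ are isomorphic. So both fields lead to the same sentence $\theta(0)$. ∎

*Example.* Let $\pi$ be the set of odd primes, and take the classical pair of arithmetically equivalent fields $k=\mathbb Q(\sqrt[8]3)$ and $l=\mathbb Q(\sqrt[8]{48})$. Since $16$ is an eighth power in $\mathbb Q_p$ for every odd $p$, the local algebras agree. So do the cyclotomic images, which are generated by norms of odd places. Hence the two inverse systems are elementarily equivalent. Yet $k\not\cong l$, since otherwise $k$ would contain $\sqrt2$ while being totally ramified at $3$. Thus the theory in Theorem A does not determine the field.

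### B) Proof of Theorem B

To (1): We prove the same Claim, for formulas evaluated at elements of $U$ and entries of $\beta$.

An equation in $V$ is decided in $U$. An equation in $B$ asserts the vanishing of a sum of symbols $(u,u')$ and entries of $\beta$. Such a sum vanishes at every place of ordinary type. By the Hasse principle, it is zero exactly when it vanishes at the special places and $m_t=0$ for every type $t$ at which its invariant is non-zero. This handles atomic formulas.

A witness for an existential quantifier is an element of $U$, a new basis vector, or a new class $\beta_{s+1}$. The first case gives a finite disjunction. The other two are handled by Proposition 3.3 and the displayed formula for $\theta$.

For a sentence, start with $U=\langle-1\rangle$, $s=0$ and $m=0$. The construction uses only whether $-1$ is a square in $k$, and the finite structures $(V_v,(\,,)_v,-1)$ and $\mathrm{Br}(k_v)[2]$ at the special places. It is therefore effective.

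To (2): We use the classification of quadratic forms over number fields, see [La]. Suppose that $k$ is totally imaginary. Then every Witt class is represented by a diagonal form of dimension $3$ or $4$. Two forms of equal dimension are isometric exactly when they have the same determinant $\prod a_i$ and the same Hasse invariant $\sum_{i<j}(a_i,a_j)$. After padding with hyperbolic planes, this defines Witt equivalence, addition and multiplication on $V^3\sqcup V^4$. So $W(k)$ is interpretable in $\mathcal H(k)$ without parameters, and it is decidable.

Now suppose that $k$ has a real place. Choose $a$ positive there and negative at the other real places, and put $w=\langle1,a\rangle$. The form $8wx$ lies in $I^3k$, where forms are detected by their signatures. Hence $8wx=0$ exactly when $x$ has signature zero at the chosen place. The quotient of $W(k)$ by this definable ideal is the ring $\mathbb Z$. A structure which interprets $\mathbb Z$, even with parameters, is undecidable. ∎

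*Remark.* Decidability depends on ramification being invisible. Let $P\subset\mathbb Q^\times/\mathbb Q^{\times2}$ be the set of classes of the primes $p\equiv1\pmod4$. Then $(\mathcal H(\mathbb Q),P)$ is undecidable.

To see this, join $p,q\in P$ when $(p,q)\ne0$. In that case $\mathrm{Ram}(p,q)=\{p,q\}$. By Dirichlet's theorem, every finite graph occurs as an induced subgraph.

The inclusion $\mathrm{Ram}\,\alpha\subset\mathrm{Ram}\,\beta$ is defined by
$$\forall c\ \big(\exists d\ \beta=(c,d)\ \to\ \exists d\ \alpha=(c,d)\big),$$
and the two sets are disjoint exactly when $\mathrm{Ram}\,\alpha\subset\mathrm{Ram}(\alpha+\beta)$. Moreover, $p\in\mathrm{Ram}\,\beta$ exactly when $\mathrm{Ram}(p,q)$ meets $\mathrm{Ram}\,\beta$ for every neighbour $q$ of $p$. So quantifying over $\beta$ amounts to quantifying over the finite subsets of $P$. The undecidable theory of finite graphs therefore reduces to the theory of $(\mathcal H(\mathbb Q),P)$.
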